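\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\DeclareMathOperator{\hocolim}{hocolim}

\newcommand{\co}{\colon\thinspace}
\newcommand{\ra}{\rightarrow}
\newcommand{\inv}{^{-1}}
\newcommand{\Cat}{\mathit{Cat}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\br}{\mathsf{Br}^{\!+}}

\title[Homotopy colimits of weak braided monoidal categories]{A short proof of the homotopy colimit theorem for weak braided monoidal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Solberg's theorem that the nerve preserves homotopy colimits of weak braided monoidal categories. The divisibility theory of braid monoids, on which the original proof depends, is replaced by one elementary lemma about sequences of permutations.
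\end{abstract}

\maketitle

\section{Introduction}
Weak braided monoidal categories, in which the braiding need not be invertible, are categorical models for $E_2$ spaces. In their strict form they are the algebras over an operad $\br$ made from positive braids. Fiedorowicz, Stelzer and Vogt \cite{FSV13} constructed homotopy colimits for algebras over operads in categories, and showed that these have the expected homotopy type when the operad satisfies a factorization condition. They left the case of $\br$ open. Solberg \cite{Sol15} verified the condition for $\br$ and so obtained the following result, which is Theorem~\ref{theorem main} below.

\begin{theorem*}
For every small diagram $X$ of $\br$-algebras, the natural map
$$\hocolim^{N\br}NX \ra N(\hocolim^{\br}X)$$
is a weak equivalence of $N\br$-algebras.
\end{theorem*}

The difficulty is to split a positive braid canonically into a part which stays inside given blocks of strings, and a remainder. Solberg starts from two theorems of Garside theory: braid monoids have least common multiples, and they embed in the braid groups and are therefore cancellative, see \cite{Gar69} and \cite[Chapter~6]{KT08}. She then computes least common multiples of block sums, and uses them to show that minimal remainders are unique. The splitting is also known for general Artin monoids, see \cite[Lemma~1.12]{Deh08} and \cite[Section~4]{Boy20}, where it is again deduced from cancellation and least common multiples.

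We keep the general criterion of \cite{FSV13}, but obtain the splitting directly from the presentation of the braid monoid. A braid word is regarded as a queue of permutations. Crossings move forward in the queue, and those which lie inside a block may leave at the front. What leaves is the first factor, and what stays is the remainder. The one thing to check is that the order of the moves does not matter, and this comes down to a square and a hexagon. We do not use common multiples, cancellation, the braid group, the half twist, or Matsumoto's theorem on reduced words.

The moves inside the queue are those of the normal form algorithm of Elrifai and Morton \cite{EM94}. Sequences of Coxeter group elements are also used to study Artin monoids in \cite{Mic99}, and by rewriting methods in \cite{GGM15}, where the confluence argument appeals to least common multiples. The induction in Lemma~\ref{lemma runs} is Newman's \cite{New42}; compare also Eriksson's polygon property \cite{Eri96}. What we add is the restricted exit at the front of the queue, which makes the splitting a direct consequence of confluence.

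\subsection{Organization}
Section~\ref{section wbm} fixes notation for positive braids and for the operad $\br$. In Section~\ref{section hocolim} we state the theorem and the criterion from \cite{FSV13}, which is the only result we quote, and then give the proof.

\section{Weak braidings and positive braids}\label{section wbm}
A \emph{weak braiding} on a monoidal category is a natural transformation $d\otimes e\ra e\otimes d$, possibly not invertible, which is compatible with the unit isomorphisms and satisfies the two hexagon axioms of \cite{JS93}. Such structures are governed by the braid monoids. The monoid $\cB_m^+$ has generators $\sigma_i$ for $i\in I=\{1,\ldots,m-1\}$ and relations
$$\sigma_i\sigma_j=\sigma_j\sigma_i \quad (|i-j|>1), \qquad
\sigma_i\sigma_j\sigma_i=\sigma_j\sigma_i\sigma_j \quad (|i-j|=1).$$
The homomorphism $p\co\cB_m^+\ra\Sigma_m$ takes $\sigma_i$ to the transposition $s_i=(i,i+1)$. For $J\subseteq I$ we write $\cB_J^+$ for the submonoid generated by the $\sigma_i$ with $i\in J$, and $\Sigma_J$ for the subgroup $p(\cB_J^+)$.

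The relations change neither the length of a word nor the set of letters in it. Hence positive braids have an additive word length, and $\cB_J^+$ is presented by the relations among its own generators. In particular, if $q_1+\cdots+q_n=m$ and $J$ is $I$ with the partial sums $q_1+\cdots+q_k$ removed, then the block sum $\oplus$ gives isomorphisms
\begin{equation}\label{eq blocks}
\cB_{q_1}^+\times\cdots\times\cB_{q_n}^+\cong\cB_J^+
\quad\text{and}\quad
\Sigma_{q_1}\times\cdots\times\Sigma_{q_n}\cong\Sigma_J.
\end{equation}

\subsection{The operad of weak braided monoidal structures}
We use the $\Cat$-operad $\br$ of \cite[Section~8]{FSV13}, with the conventions of \cite{Sol15}. The category $\br(m)$ has object set $\Sigma_m$, and its morphisms $A\ra A'$ are the $\alpha\in\cB_m^+$ with $p(\alpha)A=A'$, composed by multiplication. The group $\Sigma_m$ acts by right multiplication on the objects. This action is free, that is, $\br$ is \emph{$\Sigma$-free}.

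Of the operad composition we only need substitution into a fixed object $B\in\Sigma_n$. For non-negative integers with $r_1+\cdots+r_n=m$, this is the functor $F\co\br(r_1)\times\cdots\times\br(r_n)\ra\br(m)$ given on objects and morphisms by
\begin{equation}\label{eq substitution}
\begin{aligned}
F(C_1,\ldots,C_n)&=\tilde B(C_1\oplus\cdots\oplus C_n)
=(C_{B\inv(1)}\oplus\cdots\oplus C_{B\inv(n)})\tilde B,\\
F(\gamma_1,\ldots,\gamma_n)&=\gamma_{B\inv(1)}\oplus\cdots\oplus\gamma_{B\inv(n)},
\end{aligned}
\end{equation}
where $\tilde B\in\Sigma_m$ permutes consecutive blocks of sizes $r_1,\ldots,r_n$ according to $B$. The category $\br\text{-}\Cat$ of $\br$-algebras consists of the weak braided strict monoidal categories and the functors which preserve this structure strictly.

\section{Homotopy colimits of $\br$-algebras}\label{section hocolim}
Let $\cM$ be a $\Sigma$-free $\Cat$-operad, and let $X$ be a diagram of $\cM$-algebras indexed by a small category $\cL$. We write $\hocolim_\cL^{\cM}X$ for the $\cM$-algebra constructed in \cite[Definition~4.10]{FSV13}.

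\subsection{The comparison map}
Taking nerves turns $X$ into a diagram $NX$ of algebras over the simplicial operad $N\cM$. A map of such algebras is a weak equivalence if it is one as a map of simplicial sets. The homotopy colimit $\hocolim_\cL^{N\cM}NX$ is the coend $N(-/\cL)\otimes_\cL QNX$ in $N\cM$-algebras, with $Q$ an objectwise cofibrant replacement. Section~6 of \cite{FSV13} provides a natural \emph{comparison map} of $N\cM$-algebras from it to $N(\hocolim_\cL^{\cM}X)$.

\begin{theorem}[Solberg]\label{theorem main}
For every small category $\cL$ and every functor $X\co\cL\ra\br\text{-}\Cat$, the comparison map
$$\hocolim_\cL^{N\br}NX \ra N(\hocolim_\cL^{\br}X)$$
is a weak equivalence of $N\br$-algebras.
\end{theorem}

Given objects $A\in\cM(m)$ and $B\in\cM(n)$ and non-negative integers with $r_1+\cdots+r_n=m$, let $F\co\cM(r_1)\times\cdots\times\cM(r_n)\ra\cM(m)$ be substitution into $B$. The \emph{factorization category} $\cC(A,B,r_1,\ldots,r_n)$ is the comma category $A\downarrow F$, whose objects are tuples $(C_1,\ldots,C_n)$ together with a morphism $A\ra F(C_1,\ldots,C_n)$. We quote the following criterion in the simplicial form in which it is applied in \cite{Sol15}.

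\begin{theorem}[{\cite[Definition~6.8 and Theorem~6.10]{FSV13}}]\label{theorem criterion}
Let $\cM$ be a $\Sigma$-free $\Cat$-operad such that every connected component of every factorization category has an initial object. Then the comparison map is a weak equivalence for all small diagrams of $\cM$-algebras.
\end{theorem}

\subsection{Analysis of queues of permutations}
The initial objects for $\br$ will come from the following splitting of a positive braid into a head and a tail.

\begin{proposition}\label{prop splitting}
For every $J\subseteq I$ there are functions $h\co\cB_m^+\ra\cB_J^+$ and $t\co\cB_m^+\ra\cB_m^+$ such that, for all $\alpha\in\cB_m^+$ and $\gamma\in\cB_J^+$,
$$\alpha=h(\alpha)t(\alpha),\qquad h(\gamma\alpha)=\gamma h(\alpha),\qquad t(\gamma\alpha)=t(\alpha).$$
\end{proposition}

We first describe the moves which compute $h$ and $t$. Let $\ell(v)=\ell(v\inv)$ be the number of inversions of $v\in\Sigma_m$. Thus $\ell(vs_i)$ is $\ell(v)+1$ if $v(i)<v(i+1)$, and is $\ell(v)-1$ otherwise.

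A \emph{queue} is a sequence $(w_1,w_2,\ldots)$ in $\Sigma_m$ with $w_k=1$ for large $k$. The \emph{$J$-move} $(k,i)$ removes $s_i$ from the left of the entry $v=w_k$. It requires $\ell(s_iv)<\ell(v)$, and is given by
\begin{align*}
(v,\ldots)&\ra(s_iv,\ldots) &&\text{if $k=1$ and $i\in J$,}\\
(\ldots,u,v,\ldots)&\ra(\ldots,us_i,s_iv,\ldots) &&\text{if $k>1$ and $\ell(us_i)>\ell(u)$.}
\end{align*}
A move of the first kind has \emph{output} $\sigma_i$, and a move of the second kind has output $1$. A \emph{$J$-run} is a succession of $J$-moves. Its output is the product in $\cB_J^+$ of the outputs of its moves, written from left to right. A $J$-run is \emph{complete} if no $J$-move applies to its last queue. Every move lowers the \emph{weight} $\sum_k k\,\ell(w_k)$ by one, so every $J$-run extends to a complete one.

\begin{lemma}\label{lemma runs}
All complete $J$-runs from a given queue have the same result, that is, the same output and the same last queue.
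\end{lemma}

\begin{proof}
We claim that any two $J$-moves $(k,i)$ and $(k',j)$ from the same queue can be continued to $J$-runs with the same result. We may assume that the moves are different and that $k\leq k'$.

If $k<k'$, we make the two moves in either order. That this is allowed is clear unless $k'=k+1$, when both moves involve $v=w_k$. In that case $\ell(s_iv)=\ell(v)-1$ and $\ell(vs_j)=\ell(v)+1$. The number $\ell(s_ivs_j)$ differs from each of these by one, so
$$\ell(s_iv)<\ell(s_ivs_j)<\ell(vs_j),$$
and each move is still allowed after the other. Both orders give the same queue, and they give the same output because $(k',j)$ has output $1$.

If $k=k'>1$, put $u=w_{k-1}$ and $v=w_k$. The move $(k,i)$ exchanges columns $i$ and $i+1$ of the array
$$\begin{pmatrix} u(1)&\cdots&u(m)\\ v\inv(1)&\cdots&v\inv(m)\end{pmatrix},$$
and is allowed exactly when the top entries of these columns increase and the bottom entries decrease. If $|i-j|>1$, the two moves concern disjoint pairs of columns, and we make them in either order. If $|i-j|=1$, they concern three consecutive columns, increasing on top and decreasing below. The moves with indices $i,j,i$ reverse these three columns, and so do the moves with indices $j,i,j$. Both sequences are allowed, since they exchange each pair of the three columns just once. If $k=k'=1$, then $i,j\in J$ and the same argument applies with the top entries omitted. The two outputs are then the two sides of a defining relation of $\cB_m^+$. This proves the claim.

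Now we use induction on the weight. Let $R$ and $R'$ be complete $J$-runs from the same queue. If one is empty, so is the other. Otherwise, continue their first moves as in the claim and append a common complete $J$-run. This gives complete $J$-runs $S$ and $S'$ with the same result. Since $R$ and $S$ share their first move, they have the same result by induction, and likewise for $R'$ and $S'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop splitting}]
To a word $x=\sigma_{i_1}\cdots\sigma_{i_d}$ representing $\alpha$ we associate the queue $[x]=(s_{i_1},\ldots,s_{i_d},1,1,\ldots)$. Let $h(\alpha)$ be the output and $e(\alpha)$ the last queue of a complete $J$-run from $[x]$. Let $t(\alpha)$ be the output of a complete $I$-run from $e(\alpha)$. By Lemma~\ref{lemma runs} these do not depend on the runs chosen. Nor do they depend on $x$, because either side of a relation can be gathered in one entry by moves with output $1$:
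\begin{gather*}
(s_i,s_j)\ra(s_is_j,1),\\
(s_i,s_j,s_i)\ra(s_is_j,1,s_i)\ra(s_is_j,s_i,1)\ra(s_is_js_i,1,1).
\end{gather*}
As the relations hold in $\Sigma_m$, words which differ by a relation lead in this way to the same queue.

For $i\in J$ there is a $J$-run from $[\sigma_ix]$ to $[x]$ with output $\sigma_i$: remove $s_i$ at the front, and close the gap by moves $(1,s_j)\ra(s_j,1)$. Hence $h(\sigma_i\alpha)=\sigma_ih(\alpha)$ and $e(\sigma_i\alpha)=e(\alpha)$, which gives the second and third identities.

The same observation for $I$, applied to each letter in turn, gives a complete $I$-run from $[x]$ to $(1,1,\ldots)$ with output $\alpha$. The two runs which define $h(\alpha)$ and $t(\alpha)$ together form another complete $I$-run from $[x]$. So $\alpha=h(\alpha)t(\alpha)$ by Lemma~\ref{lemma runs} for $I$.
\end{proof}

\begin{remark}
Cancellation, which is an input to the earlier proofs, is here a consequence. If $\sigma_i\alpha=\sigma_i\beta$, take $J=\{i\}$. Then $t(\alpha)=t(\beta)$, and $h(\alpha)$ and $h(\beta)$ are powers of $\sigma_i$ of the same length, so $\alpha=\beta$.
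\end{remark}

\begin{proof}[Proof of Theorem~\ref{theorem main}]
Let $\cC=\cC(A,B,r_1,\ldots,r_n)$ be a factorization category of $\br$, and choose $J$ as in \eqref{eq blocks} for the block sizes $q_i=r_{B\inv(i)}$. By \eqref{eq blocks} and \eqref{eq substitution}, the functor $F$ is an isomorphism onto the subcategory of $\br(m)$ with objects in $\Sigma_J\tilde B$ and morphisms in $\cB_J^+$. So the objects of $\cC$ are the $\alpha\in\cB_m^+$ with $p(\alpha)A\in\Sigma_J\tilde B$, and the morphisms $\alpha\ra\beta$ are the $\gamma\in\cB_J^+$ with $\gamma\alpha=\beta$. Up to indexing, this is the description of $\cC$ used in \cite{Sol15}.

Let $\alpha$ be an object and put $\nu=t(\alpha)$. Since $\alpha=h(\alpha)\nu$ and $p(h(\alpha))$ lies in the group $\Sigma_J$, the braid $\nu$ is an object in the component of $\alpha$. Applying $h$ gives $h(\alpha)=h(\alpha)h(\nu)$, so $h(\nu)=1$ by word length. The function $t$ is constant on components, so for every $\beta$ in the component of $\alpha$ we have the morphism $h(\beta)\co\nu\ra\beta$. There is no other, since $\gamma\nu=\beta$ implies $h(\beta)=\gamma h(\nu)=\gamma$. Thus $\nu$ is initial in the component of $\alpha$. As $\br$ is $\Sigma$-free, Theorem~\ref{theorem criterion} applies.
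\end{proof}

\end{document}
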